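\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\DeclareMathOperator*{\avg}{avg}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\fint{\Xint-}

\begin{document}

\title{Poincar\'e inequalities and Sobolev spaces\\ without unconditional structure}
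\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an Ahlfors regular metric-measure space which supports a $q$-Poincar\'e inequality for every $q>2$ and whose Sobolev spaces $H^1_p$, $2<p<\infty$, are not isomorphic to $L^p$, have no unconditional basis, and are not complemented in any Banach lattice. The same occurs for the homogeneous Sobolev spaces of a Riemannian surface. The exponent $2$ is sharp. The proof combines thin gluings at many scales with absolutely summing operators.
\end{abstract}

\section{Introduction}

For $1<p<\infty$, the Sobolev space $W^1_p(\RR^n)$ is isomorphic to $L^p$. Bessel potentials, Littlewood--Paley decompositions, wavelets and the Hodge projection all exhibit it as a complemented subspace of a Banach lattice, and extension operators carry this over to reasonable domains (see \cite{PW}). On metric-measure spaces, the accepted framework for first order calculus is the doubling property together with a $q$-Poincar\'e inequality. For $p>q$, the various Sobolev spaces then agree with a single space $H^1_p$, which is a closed subspace of $L^p$ by Cheeger's theorem \cite{Ch,HKST}.

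Badr \cite{B} proved that these spaces form a real interpolation scale, and Auscher and Badr \cite{AB} showed on the double cone that her range of exponents is optimal. They gave two proofs of interpolation on the cone. One is nonlinear and uses Calder\'on--Zygmund decompositions. The other realizes the Sobolev spaces as retracts of the Euclidean ones, hence of $L^p$. Only the first kind of argument is available in general.

This raises the following question: do doubling and Poincar\'e inequalities give the Sobolev spaces the linear structure of Lebesgue spaces?

We show that they do not. Here are the results.
\begin{enumerate}
\item There is a complete Ahlfors regular space $X$, with $q$-Poincar\'e inequalities for all $q>2$, such that for every $2<p<\infty$ the space $H^1_p(X)$ is isomorphic neither to a complemented subspace of a Banach lattice nor to a quotient of $L^p$. One can take $X$ compact. (Sections 3, 4, 5 and 7)
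\item There is a complete Riemannian surface of bounded geometry, with doubling and $q$-Poincar\'e inequalities for all $q>2$, whose homogeneous Sobolev spaces have the same defect. For $2<p<\infty$, there is no bounded linear projection at all from its $L^p$ vector fields onto the gradients. (Section 6)
\item The exponent $2$ is sharp: under a $2$-Poincar\'e inequality, $H^1_p$ is complemented in $L^p$ for $p$ near $2$. (Section 2)
\item Interpolation cannot detect the phenomenon. Above the Poincar\'e exponent, Sobolev spaces interpolate like Lebesgue spaces for every interpolation method, including the complex one. (Section 2)
\end{enumerate}

The first item is the main one. It means that $H^1_p(X)$ has no unconditional basis, of wavelets or of anything else, and that no operator can play the role of $(1-\Delta)^{1/2}$. It also excludes every reproducing formula whose analysis and synthesis maps are bounded between $H^1_p(X)$ and a lattice such as $L^p(\ell^2)$ or a tent space.

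The closest earlier results that we know go in the positive direction. Every doubling space carries wavelet bases of $L^p$ \cite{AH}. On manifolds with doubling and a $2$-Poincar\'e inequality, $\|\nabla f\|_p\sim\|\Delta^{1/2}f\|_p$ for $p$ near $2$ \cite{AC}, and item 3 is a soft counterpart of this. Hyde \cite{Hy} recently characterized $H^1_2$ by square functions on RCD spaces, and obtained one of the two inequalities under doubling and a $2$-Poincar\'e inequality. Lack of unconditional structure is classical for Euclidean Sobolev spaces at the endpoint $p=1$ \cite{PW}. We found no such example in the reflexive range on a space with doubling and a Poincar\'e inequality.

Our spaces are made of copies of $\RR^3$ glued at all scales, as in Laakso's construction \cite{L}. The contacts are thin, like the vertex of a double cone: they have zero $2$-capacity and positive $p$-capacity. Thin contacts have been used to prescribe Poincar\'e exponents by Koskela \cite{Ko} and, at all scales, by Schioppa \cite{Sc}. What is new is that the pairing of the sheets changes slowly from place to place. This lets us write an arbitrary finite family of matchings into the gluing, with no effect on the doubling and Poincar\'e constants. Repeating the same pattern at many scales then produces any prescribed finite dimensional subspace of $L^\gamma$ as a quotient of $H^1_p$, where $\gamma\in(2,p)$ is the critical exponent of the contacts. The Gordon--Lewis theorem forbids this in the presence of a lattice structure.

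\section{Interpolation}

Let $(X,d,\mu)$ be a complete metric-measure space. We write $f_B=\fint_Bf\,d\mu$, and $\Lip f(x)$ for the upper pointwise Lipschitz constant of $f$. Functions may be complex valued in this section and are real valued afterwards.

\begin{defi}
$X$ has the doubling property $(D)$ if $0<\mu(2B)\le C\mu(B)<\infty$ for all balls $B$. It supports the $q$-Poincar\'e inequality if there are $C$ and $\lambda$ such that
\begin{equation*}\tag{$P_q$}
\Big(\fint_B|f-f_B|^q\,d\mu\Big)^{1/q}\le Cr\Big(\fint_{\lambda B}g^q\,d\mu\Big)^{1/q}
\end{equation*}
for every ball $B$ of radius $r$, every continuous $f$ and every upper gradient $g$ of $f$.
\end{defi}

\begin{defi}
$H^1_p(X)$ is the completion of the space of Lipschitz functions with compact support for the norm $\|f\|_p+\|\Lip f\|_p$. For unbounded $X$, $\dot H^1_p(X)$ is the completion for $\|\Lip f\|_p$.
\end{defi}

Assume $(D)$ and $(P_q)$, and let $q<p<\infty$. We use the following facts from \cite{Ch,HKST}. There is a linear operator $D$ from Lipschitz functions to bounded functions with values in a fixed finite dimensional space, such that $|Df|\sim\Lip f$ a.e. It extends to $H^1_p(X)$, consistently in $p$, so that $f\mapsto(f,Df)$ embeds $H^1_p(X)$ in an $L^p$ space. Moreover, $H^1_p(X)$ is the Haj\l asz space, with equivalent norms: it consists of the $f\in L^p$ for which some $h\in L^p$ satisfies
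\begin{equation}\label{haj}
|f(x)-f(y)|\le d(x,y)\big(h(x)+h(y)\big)
\end{equation}
off a null set. One may take $h=C\mathcal M_q|Df|$, where $\mathcal M_qu=(\mathcal M|u|^q)^{1/q}$ and $\mathcal M$ is the Hardy--Littlewood maximal operator.

\begin{theorem}\label{th:int}
Assume $(D)$ and $(P_q)$, and let $q<p_0<p_1<\infty$. For every exact interpolation functor $\mathcal F$ and all $f\in H^1_{p_0}+H^1_{p_1}$,
\[
\|f\|_{\mathcal F(H^1_{p_0},H^1_{p_1})}\sim\big\||f|+|Df|\big\|_{\mathcal F(L^{p_0},L^{p_1})}.
\]
In particular, $[H^1_{p_0},H^1_{p_1}]_\theta=H^1_p$ when $1/p=(1-\theta)/p_0+\theta/p_1$.
\end{theorem}

The proof replaces a retraction by a pair of operators depending on $f$. This device is standard in the theory of Calder\'on couples \cite{CP}.

\begin{proof}
Fix $f\ne0$, and set $w=|f|+|Df|$ and $h=\mathcal M_qw$. It suffices to find linear operators sending $f$ to $w$, $w$ to $h$ and $h$ to $f$, each bounded at both exponents independently of $f$.

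For the first, take the pointwise scalar product of $(u,Du)$ with $(f/|f|,Df/|Df|)$, where $0/0=0$. For the second, choose measurably balls $B_x\ni x$ with $\fint_{B_x}w^q\ge(h(x)/2)^q$, and send $u$ to
\[
h(x)\fint_{B_x}uw^{q-1}\Big/\fint_{B_x}w^q .
\]
This function is dominated by $2\mathcal M_qu$.

For the third, let $\Omega_k=\{h>2^k\}$. By \eqref{haj} and McShane's theorem, $f$ agrees a.e.\ off $\Omega_k$ with a function $f_k$ whose sup norm and Lipschitz constant are at most $C2^k$. Then $f=\sum_k(f_{k+1}-f_k)$ a.e. The function $C2^k\mathbf 1_{\Omega_k}$ dominates $f_{k+1}-f_k$ and is admissible for it in \eqref{haj}. Summing over the $k$ with $\mu(\Omega_k)>0$, set
\[
\mathcal Bu=\sum_k\frac{u_{\Omega_k}}{h_{\Omega_k}}(f_{k+1}-f_k),\qquad
\mathcal B^+u=\sum_k\frac{2^k}{h_{\Omega_k}}|u|_{\Omega_k}\mathbf 1_{\Omega_k}.
\]
Then $\mathcal Bh=f$ and $\|\mathcal Bu\|_{H^1_p}\lesssim\|\mathcal B^+u\|_p$. Let $J_i=\{k:2^{i-1}<\mu(\Omega_k)\le2^i\}$. If $J_i$ is not empty, it has a largest element $k_i$, and $h_{\Omega_k}\ge2^{k_i-1}$ for all $k\in J_i$. Hence $\sum_{k\in J_i}2^k/h_{\Omega_k}\le4$. With the usual notation for maximal rearrangements, we get for $v\ge0$
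\[
\int v\,\mathcal B^+u\,d\mu\le4\sum_i2^iu^{**}(2^{i-1})v^{**}(2^{i-1})\lesssim\int_0^\infty u^{**}v^{**}\,dt\lesssim\|u\|_p\|v\|_{p'}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:two}
Assume $(D)$ and $(P_2)$. There is $\epsilon>0$ such that $H^1_p(X)$ is isomorphic to a complemented subspace of $L^p$ for $|p-2|<\epsilon$.
\end{corollary}

\begin{proof}
By \cite{KZ}, $(P_q)$ holds for some $q<2$. Let $\mathcal Jf=(f,Df)$ and let $\mathcal J^t:L^p\to(H^1_{p'})^*$ be its transpose. The operator $\mathcal J^t\mathcal J:H^1_p\to(H^1_{p'})^*$ is invertible for $p=2$ by the Lax--Milgram lemma. Near $p=2$, both families are complex interpolation scales, by Theorem \ref{th:int} and the duality theorem \cite[Section 4.5]{BL}. Invertibility is an open condition along such scales \cite{Sn}. Thus $(\mathcal J^t\mathcal J)^{-1}\mathcal J^t$ is a bounded left inverse of $\mathcal J$ for $p$ near $2$.
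\end{proof}

\section{Multiple sheets}

Set $r_k=4^{-k}$ for $k\in\ZZ$. A \emph{$k$-cube} is a cube $r_k(z+[0,1)^3)$ with $z\in\ZZ^3$. If $s$ is a power of $2$, an \emph{$s$-wall} is a plane $\{y\in\RR^3:y_1=s(j+\frac12)\}$ with $j\in\ZZ$. For $s'<s$, an $s$-wall and an $s'$-wall are at distance at least $s'/2$.

Let $K$ be the set of sequences $v\in\{0,1\}^\ZZ$ whose digits $v_k$ vanish for all sufficiently negative $k$. A \emph{$k$-cylinder} is obtained by prescribing all digits of index less than $k$. Cylinders are compact and open, and $dv$ is the measure giving mass $2^{-k}$ to each $k$-cylinder. Let $t_k$ be the map that flips the $k$-th digit. The \emph{sheets} are the sets $\RR^3\times\{v\}$. They are glued according to two kinds of data.

\paragraph{Contacts.} For $2<\gamma\le5/2$, let $C(\gamma)\subset[0,1]$ be the symmetric two-piece Cantor set of dimension $3-\gamma$. For $0<\delta<1$, let $C(\gamma,\delta)$ be its closed $\delta$-neighborhood in $[0,1]$. For each $k$ we choose either $C_k=C(\gamma_k,\delta_k)$, or $C_k=[0,1]$, in which case we put $\gamma_k=2$. The contact set of the digit $k$ is
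\[
F_k=r_k\big[(\ZZ+\tfrac12)^2\times(\ZZ+C_k)\big].
\]
It is contained in the $r_k$-walls.

\paragraph{Blocks.} We choose pairwise disjoint finite intervals $I\subset\ZZ$, called blocks. Each block comes with a set $A\subset I$ of \emph{active} digits and a sequence $(\pi_{I,j})_{j\in\ZZ}$ of permutations of the finite set $\{0,1\}^A$. We require that $\pi_{I,0}$ be the identity, and that each $\pi_{I,j+1}\pi_{I,j}^{-1}$ be the identity or a transposition. Put $s_I=2r_{\min I}$ and
\[
\pi_I(y)=\pi_{I,j}\quad\text{if } y_1\in s_I[j-\tfrac12,j+\tfrac12).
\]

For $y\in\RR^3$, let $\Phi_y:K\to K$ apply $\pi_I(y)$ to the active digits of each block $I$ and leave the other digits alone. It depends only on $y_1$. It fixes all sufficiently negative digits, so it is a measure preserving homeomorphism of $K$. Define the involutions
\[
\tau_{k,y}=\Phi_y^{-1}t_k\Phi_y .
\]

If $\min I\le k$, the $s_I$-walls belong to the grid of $k$-cubes. Hence the digits of $\Phi_y(v)$ of index at most $k$ do not change as $y$ ranges over a $k$-cube.

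\begin{defi}
A \emph{$k$-cell} is a set $Q\times U$, where $Q$ is a $k$-cube and $\Phi_y(U)$ is a $k$-cylinder for $y\in Q$. This cylinder is the \emph{label} of the cell.
\end{defi}

The $k$-cells partition $\RR^3\times K$. Each has measure $r_k^{7/2}$ and is the union of $128$ cells of the next generation. We allow three kinds of moves:
\begin{itemize}
\item from $(y,v)$ to $(y',v)$, at cost $|y-y'|$;
\item from $(y,v)$ to $(y,\tau_{k,y}v)$ when $y\in F_k$, at no cost;
\item from $(y,v)$ to $(y,v')$ when both lie in the same $k$-cell, at cost $r_k$.
\end{itemize}
Let $d$ be the infimum of the total costs of finite chains of moves. Let $X$ be the associated metric space and $\mu$ the image of $dy\,dv$. The map $\RR^3\times K\to X$ is continuous, it is isometric on each sheet, and $k$-cells have diameter at most $3r_k$. We regard functions on $X$ as functions on $\RR^3\times K$, and write $\nabla$ for the gradient in $y$.

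\begin{proposition}\label{prop:PI}
The space $X$ is complete and $\mu(B(x,r))\sim r^{7/2}$ for all $x\in X$ and $r>0$. Suppose that $2\le\bar\gamma<q<\infty$ and that $\gamma_k\le\bar\gamma$ for all but finitely many $k$. Then $X$ satisfies $(P_q)$.
\end{proposition}

There is no condition on the size of the blocks. The next lemma explains why: only one transposition can be seen at a time.

\begin{lemma}\label{lem:ball}
The preimage of an open ball of radius $r_k/2$ is contained in a family of at most $16$ $k$-cells, which is connected under the following two relations:
\begin{enumerate}
\item[(i)] $Q\times U$ and $Q'\times U'$, where $Q,Q'$ share a face and $U\cap U'\ne\emptyset$;
\item[(ii)] $Q\times U$ and $Q\times\tau_{l,z}U$, where $l<k$ and $z\in F_l\cap Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y,v)$ be the center and $O$ the open cube of side $r_k$ centered at $y$. Consider the $k$-cells lying over the at most $8$ $k$-cubes that meet $O$. Connect them by (i), and by (ii) with $z\in O$, and take the component of the cell of $(y,v)$. A chain from $(y,v)$ of cost less than $r_k/2$ stays over $O$. Its moves of the first kind are accounted for by (i), and its free moves with digits $l<k$ by (ii). Its other moves do not change the $k$-cell. So the chain stays in this component.

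The cube $O$ meets at most one plane $\{z_1=jr_k\}$, $j\in\ZZ$, and that plane is an $s$-wall for at most one $s$. Labels can change in only two cases, which exclude each other. If $s=r_l$ with $l<k$, they change by the involution $t_l$. If $s=s_I$, they change by the transposition of two words $a,b\in\{0,1\}^A$: the active digits of index less than $k$ pass from those of $a$ to those of $b$, or conversely. In both cases a label is linked to at most one other label. The component therefore has at most $2\cdot8$ cells.
\end{proof}

We also need a classical trace estimate, in a form that allows a different exponent at each scale.

\begin{lemma}\label{lem:trace}
Let $Q\subset\RR^3$ be a closed cube of side $r$ and $2\le\gamma\le5/2$. Let $\sigma$ be a probability measure on $Q$ with $\sigma(B(z,t))\le\kappa(t/r)^{3-\gamma}$ for all $z,t$. If $h\in W^1_1(Q)$ is continuous and vanishes on the support of $\sigma$, then
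\begin{equation}\label{trace}
|h_Q|\le Cr\sum_{j\ge0}2^{-j}\inf_{s\ge1}\Big(\kappa2^{j\gamma}\fint_Q|\nabla h|^s\Big)^{1/s}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate $|h(z)-h_Q|\le C\int_Q|\nabla h(y)|\,|y-z|^{-2}dy$ against $\sigma$ and split the kernel dyadically. This gives
\[
|h_Q|\le Cr\sum_{j\ge0}2^{-j}\fint_Q|\nabla h|N_j,\qquad N_j(y)=8^j\sigma\big(B(y,2^{1-j}r)\big).
\]
Since $\fint_QN_j\le C$ and $N_j\le C\kappa2^{j\gamma}$, H\"older's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PI}]
Lemma \ref{lem:ball} and the size of the cells give the volume estimate. The lemma also shows that bounded sets are relatively compact, so $X$ is complete.

Let $Q$ be either an $l$-cube, of side $r=r_l$, or a cube of side $r\le r_l$ centered on $F_l$. We claim that
\begin{equation}\label{fat}
|h_Q|\le Cr\Big(\fint_Q|\nabla h|^q\Big)^{1/q}
\end{equation}
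for continuous Sobolev functions $h$ vanishing on $F_l\cap\overline Q$, with $C$ independent of $l$. Indeed, $F_l\cap\overline Q$ carries a measure as in Lemma \ref{lem:trace}, with $\gamma=\gamma_l$ and an absolute $\kappa$. When $C_l=C(\gamma_l,\delta_l)$ and $r\ge4\delta_lr_l$, take a normalized piece of the Cantor measure. In the other cases, take normalized length on a segment of length $r/4$. The series \eqref{trace} with $s=q$ then converges uniformly as long as $\gamma_l\le\bar\gamma$. For the finitely many other $l$, a segment of length $\delta_lr/4$ gives $\gamma=2$ and $\kappa\lesssim1/\delta_l$. This proves \eqref{fat}.

Let $f$ be continuous with upper gradient $g$. We may assume that $g^q$ is integrable on the balls considered. Then $f(\cdot,v)$ is a Sobolev function with $|\nabla f|\le g$ for almost every $v$.

\paragraph{Inside a cell.} Let $c=Q\times U$ be an $l$-cell. Split $U=U_0\cup U_1$ according to the $l$-th digit of $\Phi_y(v)$, and set $h_i(y)=\fint_{U_i}f(y,v)\,dv$. For $y\in F_l\cap\overline Q$, the map $\tau_{l,y}$ exchanges $U_0$ and $U_1$ and preserves $f(y,\cdot)$, so $h_0(y)=h_1(y)$. Apply \eqref{fat} to $h_0-h_1$ and the Euclidean Poincar\'e inequality to each $h_i$. For every $(l+1)$-cell $c'\subset c$ we obtain
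\begin{equation}\label{child}
|f_{c'}-f_c|\le Cr_l\Big(\fint_cg^q\Big)^{1/q}.
\end{equation}
The averages of $f$ on $l$-cells converge locally uniformly to $f$ as $l\to\infty$. Summing \eqref{child} in $L^q$ over $l\ge k$ gives, for each $k$-cell $c$,
\begin{equation}\label{cell}
\Big(\fint_c|f-f_c|^q\Big)^{1/q}\le Cr_k\Big(\fint_cg^q\Big)^{1/q}.
\end{equation}

\paragraph{Across a face.} Let $c=Q\times U$ and $c'=Q'\times U'$ be related by (i). Let $S$ be the common face and pick $v\in U\cap U'$. For $l\ge k$, let $c_l$ be the union of the $l$-cells in $c$ which meet the sheet of $v$ and whose cube has a face in $S$. The relative measure of $c_l$ in $c$ is $8^{k-l}$, and each cell of $c_l$ contains exactly $16$ cells of $c_{l+1}$. By \eqref{child},
\[
|f_{c_{l+1}}-f_{c_l}|\le Cr_l\,8^{(l-k)/q}\Big(\fint_cg^q\Big)^{1/q}.
\]
This is summable because $8^{1/q}<4$. Furthermore $f_{c_l}$ tends to the mean of $f(\cdot,v)$ over $S$. The same limit is reached from $c'$, so
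\[
|f_c-f_{c'}|\le Cr_k\Big(\fint_{c\cup c'}g^q\Big)^{1/q}.
\]

\paragraph{Across a contact.} Let $c=Q\times U$ and $c'=Q\times U'$ be related by (ii), and let $Q^*$ be the cube of side $r_k$ centered at $z$. The set $F_l\cap\overline{Q^*}$ lies in a single wall, on which $\tau_{l,y}=\tau_{l,z}$. So $h=\fint_Uf(\cdot,v)\,dv-\fint_{U'}f(\cdot,v)\,dv$ vanishes on this set. By \eqref{fat} on $Q^*$ and the Euclidean Poincar\'e inequality on $3Q$,
\[
|f_c-f_{c'}|=|h_Q|\le Cr_k\Big(\fint_{3Q\times(U\cup U')}g^q\Big)^{1/q}.
\]

Given a ball of radius $r$, choose $k$ with $r_{k+1}<2r\le r_k$. Lemma \ref{lem:ball}, \eqref{cell} and the last two estimates yield $(P_q)$.
\end{proof}

\section{Absence of lattice structure}

\begin{theorem}\label{th:main}
There is a complete metric-measure space $X$, Ahlfors regular of dimension $7/2$ and satisfying $(P_q)$ for every $q>2$, with the following property. For every $2<p<\infty$, $H^1_p(X)$ is isomorphic neither to a complemented subspace of a Banach lattice nor to a quotient of an $L^p$ space. In particular, it has no unconditional basis.
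\end{theorem}

The obstruction is carried by finite dimensional quotients.

\begin{defi}
A Banach space $Z$ is a \emph{$C$-quotient} of $Y$ if there is a linear map $T:Y\to Z$ with $\|T\|\le C$ such that the image of the unit ball contains the open unit ball of $Z$.
\end{defi}

By the usual iteration, if $\|T\|\le C$ and every point of the unit ball of $Z$ is within $1/2$ of the image of the unit ball of $Y$, then $Z$ is a $2C$-quotient of $Y$.

\begin{defi}
Let $\tau_1,\dots,\tau_m$ be involutions without fixed points of $V=\{0,1\}^n$. The associated \emph{$\gamma$-matching space} $E$ is $\RR^V$, equipped with the seminorm
\[
\|\varphi\|_E=\Big(\avg_{e\le m,\ v\in V}|\varphi(v)-\varphi(\tau_ev)|^\gamma\Big)^{1/\gamma}
\]
and divided by its kernel.
\end{defi}

A \emph{pattern} is a finite interval $J\subset\ZZ$, with a choice of sets $C_k$ for $k\in J$ and of blocks contained in $J$. It can be translated in $\ZZ$, keeping the same sets and the same sequences of permutations. We say that $X$ \emph{contains} the pattern if its data on some translate of $J$ are those of the translated pattern. The heart of the matter is the following statement, proved in Section 5.

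\begin{theorem}\label{th:quot}
Let $2<\gamma\le5/2$ and let $E$ be a $\gamma$-matching space. There is a pattern, with all $\gamma_k\in\{2,\gamma\}$, such that whenever $X$ contains it at positive indices, $E$ is a $C(\gamma,p)$-quotient of $H^1_p(X)$ for all $\gamma<p<\infty$. The constant does not depend on $E$ or $X$, and is locally bounded in $p\in(\gamma,\infty)$.
\end{theorem}

We first check that matching spaces are rich enough.

\begin{lemma}\label{lem:match}
Every finite dimensional subspace $Z$ of $L^\gamma$ is a $C$-quotient of a $\gamma$-matching space, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Let $L^\gamma_m$ be $\RR^m$ with the $L^\gamma$ norm of the uniform probability. By approximation we may assume that
\[
Z=\big\{(\langle\xi,a_e\rangle)_{e\le m}:\xi\in\RR^d\big\}\subset L^\gamma_m,\qquad a_1,\dots,a_m\in\ZZ^d.
\]
Put $a_e=0$ for $m<e\le2m$. Let $W=\{1,\dots,L\}^d$, with $L$ a large power of $2$, and $V=W\times\{0,1\}^2$. For $e\le2m$, let $\tau_e$ exchange $(w,0,j)$ and $(w+a_e,1,j)$ whenever $w$ and $w+a_e$ are in $W$. On the remaining points, let it flip $j$. This defines a matching space $E$.

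For $\varphi\in\RR^V$ set $\psi(w)=\avg_j\varphi(w,0,j)$. Set $\partial_e\psi(w)=\psi(w+a_e)-\psi(w)$ if both points are in $W$, and $\partial_e\psi(w)=0$ otherwise. One goes from $(w,0,j)$ to $(w+a_e,0,j)$ by $\tau_e$ followed by $\tau_{m+e}$. Hence
\[
\Big(\avg_{e\le m,\ w\in W}|\partial_e\psi(w)|^\gamma\Big)^{1/\gamma}\le4\|\varphi\|_E,
\]
and $\Theta\varphi=(\avg_w\partial_e\psi(w))_{e\le m}$ defines a map $E\to L^\gamma_m$ of norm at most $4$.

The annihilator of $Z$ is spanned by integer vectors $(n_e)$ with $\sum n_ea_e=0$. Such a vector defines a closed polygon with $|n_e|$ steps $\sign(n_e)a_e$, along which the increments of $\psi$ add up to zero. Sum this identity over all translates of the polygon inside $W$. Then $\sum_en_e\sum_w\partial_e\psi(w)$ reduces to terms within bounded distance of the boundary of $W$, with bounded multiplicities. By H\"older's inequality,
\[
\Big|\sum_en_e(\Theta\varphi)_e\Big|\le C'L^{1/\gamma-1}\|\varphi\|_E,
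\]
with $C'$ independent of $L$. So if $\Pi$ is a fixed projection of $\RR^m$ onto $Z$, then $\|\Theta-\Pi\Theta\|\to0$ as $L\to\infty$.

Finally, if $z=(\langle\xi,a_e\rangle)_e\in Z$ and $\varphi(w,i,j)=\langle\xi,w\rangle$, then $\|\varphi\|_E\le\|z\|$ and $\|\Theta\varphi-z\|\le C'\|z\|/L$. For $L$ large, $\Pi\Theta$ is the required map.
\end{proof}

We now describe the invariant. Recall that the $s$-summing norm $\pi_s(u)$ of an operator $u$ on $Y$ is the best constant in
\[
\sum_i\|uy_i\|^s\le\pi_s(u)^s\sup_{\|y^*\|\le1}\sum_i|y^*(y_i)|^s .
\]

\begin{defi}
$G(Y)\in[0,\infty]$ is the best constant such that $\pi_2(u^*)\le G(Y)\pi_1(u)$ for all operators $u$ from $Y$ to a finite dimensional Hilbert space.
\end{defi}

The next lemma is known in substance. Its last part is a variant of the examples of Figiel and Johnson \cite{FJ}.

\begin{lemma}\label{lem:GL}
\begin{enumerate}
\item If $Y$ has type $2$ and is isomorphic to a complemented subspace of a Banach lattice, then $G(Y)<\infty$.
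\item If $Z$ is a $C$-quotient of $Y$, then $G(Z)\le CG(Y)$.
\item For $2<\gamma<\infty$, $G$ is unbounded on the finite dimensional subspaces of $L^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the Gordon--Lewis theorem (\cite{GL}, \cite[Chapter 17]{DJT}), one can write $u=\beta\alpha$ with $\alpha:Y\to L^1(\nu)$ and $\|\alpha\|\,\|\beta\|\le C\pi_1(u)$. The dual $Y^*$ has cotype $2$. So every operator from an $L^\infty$ space to $Y^*$ is $2$-summing, with $\pi_2$ controlled by the operator norm \cite[Theorem 11.14]{DJT}. Therefore $\pi_2(u^*)\le\pi_2(\alpha^*)\|\beta\|\le C\pi_1(u)$.

2. If $T$ is the quotient map, then $\|T^*z^*\|\ge\|z^*\|$ for all $z^*\in Z^*$. Hence
\[
\pi_2(u^*)\le\pi_2((uT)^*)\le G(Y)\pi_1(uT)\le CG(Y)\pi_1(u).
\]

3. For even $m$, Kashin's theorem \cite{Ka} provides a subspace $Z\subset L^\gamma_m$ of dimension $m/2$ on which $\|z\|_{L^2_m}\le C\|z\|_{L^1_m}$. Let $H$ be $Z$ with the $L^2_m$ norm, and let $u:Z\to H$ be the identity. The coordinate functionals have norm at most $m^{1/\gamma}$ on $Z$, so $\pi_1(u)\le Cm^{1/\gamma}$.

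Let $g$ be a standard Gaussian vector of $H$. Its coordinates have variance at most $m$, so $\EE\|g\|_Z^2\le C_\gamma m$. Also $\EE\|u^*g\|_{Z^*}^2\le\pi_2(u^*)^2$. Thus
\[
\frac m2=\EE\|g\|_H^2\le\EE\big(\|g\|_Z\|u^*g\|_{Z^*}\big)\le C_\gamma m^{1/2}\pi_2(u^*),
\]
and $G(Z)\ge c_\gamma m^{1/2-1/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $i\ge1$ let $\gamma^{(i)}=2+\frac1{2i}$, and let $C^{(i)}$ be the supremum of $C(\gamma^{(i)},p)$ over $2+\frac1i\le p\le2+i$. By Lemmas \ref{lem:match} and \ref{lem:GL}, there is a $\gamma^{(i)}$-matching space $E_i$ with $G(E_i)\ge iC^{(i)}$. Place the patterns of the $E_i$ on disjoint intervals of positive integers. Elsewhere take $C_k=[0,1]$ and no blocks. By Proposition \ref{prop:PI}, the resulting space $X$ is Ahlfors regular and satisfies $(P_q)$ for all $q>2$.

Fix $2<p<\infty$. Theorem \ref{th:quot} and Lemma \ref{lem:GL} give $G(H^1_p(X))\ge i$ for all large $i$, so $G(H^1_p(X))=\infty$. The space $H^1_p(X)$ has type $2$, since it embeds in $L^p$. So it is not isomorphic to a complemented subspace of a lattice. Since $G(L^p)<\infty$, it is not isomorphic to a quotient of $L^p$ either.
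\end{proof}

\section{Proof of Theorem \ref{th:quot}}

Fix $\Lambda\ge1$ such that every element of the unit ball of $E$ has a representative with $|\varphi|\le\Lambda$. In this section, implicit constants depend only on $\gamma$ and $p$, and are locally bounded in $p>\gamma$.

\subsection{The pattern}

We start with a model block $I$, with $k=\max I$. Its $n$ active digits are its first $n-1$ digits and its last one, and we identify $\{0,1\}^A$ with $V$. We take $I$ so long that
\begin{equation}\label{far}
\sum_{l\in A\setminus\{k\}}(r_k/r_l)^\gamma(2\Lambda+2)^\gamma\le1 .
\end{equation}
All involutions of $V$ without fixed points are conjugate, so there are permutations $\pi^e$ with $\tau_e=(\pi^e)^{-1}t_k\pi^e$. Choose a periodic sequence $(\pi_{I,j})_j$ which starts from the identity, moves by transpositions, and rests at each $\pi^e$ for the same long time. We say that these resting indices, and the corresponding points $y$, are \emph{of type $e$}. Thus $\tau_{k,y}$ acts on $V$ as $\tau_e$ when $y$ is of type $e$. By making the rests long and adding a few indices at the identity, we arrange that
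\begin{itemize}
\item the indices without a type form a proportion at most $(2\Lambda)^{-\gamma}\le\frac12$ of a period;
\item $Pr_k$ is a period of $\pi_I(y)$ and of the types, where $P$ is a power of $4$ and $Pr_k\ge s_I$.
\end{itemize}

Let $M$ be a large integer, depending on all these choices but not on $p$, and set
\[
\varepsilon=M^{-1/\gamma}.
\]
In particular we require $\varepsilon\Lambda<1/8$. The pattern has $M$ blocks $I_1,\dots,I_M$, all translates of the model block. Write $A_b$ for the active digits of $I_b$, and $k_b=\max I_b$, $\rho_b=r_{k_b}$. We space the blocks so that
\begin{equation}\label{space}
P\rho_{b+1}\le\varepsilon\rho_b/4 .
\end{equation}
Define $k_0$ by $r_{k_0}=P\rho_1$ and let $J=[k_0,k_M]$. Take $C_l=C(\gamma,\varepsilon/P)$ for the active digits and $C_l=[0,1]$ for the other $l\in J$.

Suppose that $X$ contains this pattern, for the moment at an arbitrary position. For $v\in K$, let $v^b\in V$ be the word formed by its digits in $A_b$. If $Q_0\times U$ is a $k_0$-cell, the definition of $U$ involves none of these digits. So $v^1,\dots,v^M$ are independent and uniformly distributed for the normalized measure on $U$, whose expectation we denote by $\EE$.

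Fix a $k_0$-cell $c=Q_0\times U$. For $f$ Lipschitz on $X$ and $\omega\in V$, set
\[
f_b(y,\omega)=\EE\big(f(y,v)\mid v^b=\omega\big)-\EE f(y,v).
\]
For a cube $Q\subset Q_0$, let $\varphi_{b,Q}=\rho_b^{-1}\fint_Qf_b(y,\cdot)\,dy\in\RR^V$. The quotient map will be a multiple of
\[
Tf=M^{1/\gamma-1}\sum_{b=1}^M\varphi_{b,Q_0}\in E .
\]

\subsection{Boundedness}

\begin{proposition}\label{prop:up}
If $M$ is large enough, then $\|Tf\|_E\lesssim\big(\fint_c(\Lip f)^p\big)^{1/p}$.
\end{proposition}

\begin{proof}
Assume that the right hand side is at most $1$, and recall that $|\nabla f|\le\Lip f$. The map $w\mapsto(\EE(w\mid v^b)-\EE w)_b$ from $L^s$ to $\ell^s(L^s)$ has norm at most $1$ for $s=2$, by orthogonality, and at most $2$ for $s=\infty$. Interpolate and apply this to the partial derivatives of $f$. We get
\begin{equation}\label{two}
\sum_b\fint_{Q_0\times V}\big(|\nabla f_b|^2+|\nabla f_b|^p\big)\lesssim1 .
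\end{equation}

Let $Q\subset Q_0$ be a $k_b$-cube of type $e=e(Q)$. For $y\in F_{k_b}\cap\overline Q$, the function $f(y,\cdot)$ is invariant under the action of $\tau_e$ on $v^b$. So $h=f_b(\cdot,\omega)-f_b(\cdot,\tau_e\omega)$ vanishes on $F_{k_b}\cap\overline Q$, which contains a full copy of $C(\gamma)$. Let $a=\fint_Q(|\nabla h|^2+|\nabla h|^p)$. Lemma \ref{lem:trace} gives
\[
\rho_b^{-1}|h_Q|\lesssim\sum_{j\ge0}2^{-j}\min\big\{(2^{j\gamma}a)^{1/2},(2^{j\gamma}a)^{1/p}\big\}\lesssim a^{1/\gamma}.
\]
The last step uses $2<\gamma<p$: the terms increase geometrically while $2^{j\gamma}a\le1$, and decrease geometrically afterwards. Set
\[
\alpha_b^\gamma=\avg_{Q,\omega}\big|\varphi_{b,Q}(\omega)-\varphi_{b,Q}(\tau_{e(Q)}\omega)\big|^\gamma,\qquad
\beta_b^2=\fint_{Q_0\times V}|\nabla f_b|^2,
\]
where $Q$ runs over the $k_b$-cubes of $Q_0$ that have a type. These fill at least half of $Q_0$. So the preceding estimate and \eqref{two} give
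\[
\sum_b\alpha_b^\gamma\lesssim1,\qquad\sum_b\beta_b^2\lesssim1 .
\]

Now cut $Q_0$ into cubes $R$ of side $P\rho_b$. Each $R$ contains equally many $k_b$-cubes $Q$ of each type, so
\[
\|\varphi_{b,R}\|_E^\gamma=\avg_{Q\subset R,\ \omega}\big|\varphi_{b,R}(\omega)-\varphi_{b,R}(\tau_{e(Q)}\omega)\big|^\gamma .
\]
By the Euclidean Poincar\'e inequality on $R$,
\[
\max_{Q\subset R,\ \omega}|\varphi_{b,R}(\omega)-\varphi_{b,Q}(\omega)|\le C_0\Big(\fint_{R\times V}|\nabla f_b|^2\Big)^{1/2},
\]
where $C_0$ depends on $P$ and $n$ but not on $M$. Since $\varphi_{b,Q_0}$ is the average of the $\varphi_{b,R}$, the inequalities of Minkowski and Jensen give $\|\varphi_{b,Q_0}\|_E\le\alpha_b+2C_0\beta_b$. By H\"older's inequality,
\[
\|Tf\|_E\lesssim M^{1/\gamma-1}\big(M^{1-1/\gamma}+C_0M^{1/2}\big)=1+C_0M^{1/\gamma-1/2}.
\]
Since $\gamma>2$, this is at most $2$ for $M$ large.
\end{proof}

\subsection{Lifting}

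We lift $\varphi$ by putting a small multiple of it on each block. The necessary corrections near the contacts are steep, but rare and independent. The estimate of their sum is in the spirit of Rosenthal's inequality \cite{R}.

\begin{proposition}\label{prop:lift}
Let $M$ be large enough and $\|\varphi\|_E\le1$. There is a Lipschitz function $\tilde f$ on $X$, with compact support of measure $\lesssim\mu(c)$, such that
\[
\|T\tilde f-\varphi\|_E\le\tfrac14,\qquad\|\tilde f\|_\infty\le r_{k_0},\qquad\|\Lip\tilde f\|_p\lesssim\mu(c)^{1/p}.
\]
\end{proposition}

\begin{proof}
Choose a representative with $|\varphi|\le\Lambda$. For $l\in A_b$, view $\tau_{l,y}$ as an involution of $V$ and set
\[
\lambda_l(y,\omega)=\varphi(\omega)-\varphi(\tau_{l,y}\omega).
\]
This is constant in $y$ on each $l$-cube. The choice of types gives $\avg_{y,\omega}|\lambda_{k_b}|^\gamma\le2$, the average in $y$ being taken over a period. Together with \eqref{far},
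\begin{equation}\label{energy}
\sum_{l\in A_b}(\rho_b/r_l)^\gamma\avg_{y,\omega}(|\lambda_l|+2)^\gamma\lesssim1 .
\end{equation}
Define
\[
u_b(y,\omega)=\varepsilon\rho_b\varphi(\omega)-\sum_{l\in A_b}\sign(\lambda_l)\Big(\tfrac12\varepsilon\rho_b|\lambda_l|-\dist(y,F_l)\Big)_+
\]
and $f(y,v)=\sum_bu_b(y,v^b)$.

The $l$-th correction is supported within $\varepsilon\Lambda\rho_b<\rho_b/8$ of the $r_l$-walls. These strips are pairwise disjoint, and $\lambda_l$ is constant in $y$ on each of them. So $u_b$ is $1$-Lipschitz in $y$. For $y\in F_l$,
\[
u_b(y,\omega)=\tfrac12\varepsilon\rho_b\big(\varphi(\omega)+\varphi(\tau_{l,y}\omega)\big).
\]
Hence $f$ is invariant under the free moves of the digits in $\bigcup_bA_b$. The other free moves change none of the $v^b$, and neither do the moves of the third kind of cost less than $\rho_M$. Also $|f|\le\sum_b2\varepsilon\Lambda\rho_b\le\rho_1$. It follows that $f$ is a Lipschitz function on $X$.

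If $y$ is interior to a $(k_M+1)$-cube, all chains of small cost from $(y,v)$ stay in one $(k_M+1)$-cell, on which $f$ depends only on $y$. Therefore $\Lip f=|\nabla f|$ a.e.

\paragraph{Size of the gradient.} Let $\eta_b$ be the power of $4$ in $(\varepsilon\rho_b/4,\varepsilon\rho_b]$. Let $\theta_b(y)$ be the proportion of $\omega\in V$ for which $u_b(\cdot,\omega)$ is not constant on the cube of the grid $\eta_b\ZZ^3$ containing $y$. For such $\omega$, some $l\in A_b$ satisfies
\[
\dist(y,F_l)\le\varepsilon\rho_b\big(|\lambda_l(y,\omega)|+2\big).
\]
The $t$-neighborhood of $F_l$ has relative measure $\lesssim(t/r_l+\varepsilon/P)^\gamma$ in each $l$-cube, and $\varepsilon/P\le\varepsilon\rho_b/r_l$. So \eqref{energy} gives
\[
\fint_{Q_0}\theta_b\,dy\le C\varepsilon^\gamma=C/M .
\]
The function $\theta_b$ is constant on the cubes of the grid $\eta_b\ZZ^3$ and periodic under $P\rho_b\ZZ^3$. By \eqref{space}, the functions $\theta_1,\dots,\theta_M$ depend on disjoint groups of base $4$ digits of $y$. Hence they are independent on $Q_0$.

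Fix $i\in\{1,2,3\}$. For almost every $y$, the random variables $\partial_iu_b(y,v^b)$ are independent, bounded by $1$, and nonzero with probability at most $\theta_b(y)$. They are centered, because the $l$-th correction is odd under $\tau_{l,y}$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\fint_ce^{\pm\partial_if}\le\fint_{Q_0}\prod_b(1+\theta_b)\,dy\le(1+C/M)^M\le e^C .
\]
Thus $\fint_c|\nabla f|^p\lesssim1$, and the same bound holds on every $k_0$-cell.

Let $\tilde f=(1-d(\cdot,c)/r_{k_0})_+\,f$. By Lemma \ref{lem:ball}, applied at level $k_0-2$, its support is covered by a bounded number of $k_0$-cells. As $|f|\le r_{k_0}$, the bounds on $\tilde f$ and $\Lip\tilde f$ follow.

\paragraph{Value of $T$.} We have $T\tilde f=Tf$, and $f_b-u_b$ does not depend on $\omega$. The corrections in $u_b$ are at most $\varepsilon\Lambda\rho_b$, and live on strips of total relative measure at most $3\varepsilon\Lambda$. Hence $\|\varphi_{b,Q_0}-\varepsilon\varphi\|_E\le6\varepsilon^2\Lambda^2$. Since $M^{1/\gamma}\varepsilon=1$, we obtain $\|Tf-\varphi\|_E\le6\varepsilon\Lambda^2$, which is at most $1/4$ for $M$ large.
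\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quot}]
By Proposition \ref{prop:up}, $\mu(c)^{1/p}T$ extends to $H^1_p(X)$ with norm $\lesssim1$. If $k_0>0$, the functions $\mu(c)^{-1/p}\tilde f$ have norm $\lesssim1$ in $H^1_p(X)$, and their images come within $1/4$ of every point of the unit ball of $E$.
\end{proof}

\section{Homogeneous spaces on a surface}

The patterns can also be placed at large scales, where they survive a smoothing of the space.

\begin{theorem}\label{th:surf}
There is a complete Riemannian surface $\Sigma$ of bounded geometry, satisfying $(D)$ and $(P_q)$ for all $q>2$, such that for every $2<p<\infty$ the space $\dot H^1_p(\Sigma)$ is isomorphic neither to a complemented subspace of a Banach lattice nor to a quotient of an $L^p$ space.
\end{theorem}

\begin{proof}
We use the spaces $E_i$ from the proof of Theorem \ref{th:main} and their patterns. Write $T_i$ for the normalized map $\mu(c)^{1/p}T$ of the $i$-th pattern. Directly from its definition,
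\[
\|T_ig\|_{E_i}\le C'_i\rho_M^{-1}\|g\|_p ,
\]
where $\rho_M$ is the smallest scale of the pattern and $C'_i$ depends neither on $p$ nor on the position of the pattern. Place the patterns on disjoint intervals of negative integers, so far out that $C'_i\rho_M^{-1}\le1/i$. By Proposition \ref{prop:PI}, the resulting space $X$ is Ahlfors regular and satisfies $(P_q)$ for $q>2$. In particular it is quasiconvex \cite[Theorem 8.3.2]{HKST}.

We pass to a surface by the usual discretization \cite{CS}. Take a maximal $1$-separated subset of $X$ and join its points at distance at most $3$. This is a connected graph of bounded degree, roughly isometric to $X$. Replace each vertex $x$ by a sphere $\Sigma_x$ with one cylindrical end per edge, chosen from finitely many models, and glue the ends along the edges. The surface $\Sigma$ is complete, has bounded geometry, and its balls of radius $r\ge1$ have area $\sim r^{7/2}$. So it is doubling.

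Let $(\chi_x)$ on $\Sigma$ and $(\chi'_x)$ on $X$ be uniformly Lipschitz partitions of unity, supported at bounded distance from $\Sigma_x$ and from $x$ respectively. Set
\[
Sf=\sum_xf_{B(x,1)}\chi_x,\qquad S'u=\sum_xu_{\Sigma_x}\chi'_x .
\]
Let $\Sigma_x^*$ be the $C$-neighborhood of $\Sigma_x$, for a large constant $C$. The Poincar\'e inequalities at unit scale give, for $q>2$,
\begin{align*}
\|\nabla Sf\|_{L^q(\Sigma_x)}+\|f-S'Sf\|_{L^q(B(x,1))}&\lesssim\|\Lip f\|_{L^q(B(x,C))},\\
\|\Lip S'u\|_{L^q(B(x,1))}+\|u-SS'u\|_{L^q(\Sigma_x)}&\lesssim\|\nabla u\|_{L^q(\Sigma^*_x)}.
\end{align*}
For a constant $a$, write $u-a=(u-SS'u)+S(S'u-a)$ and apply $(P_q)$ on $X$ to $S'u$. This yields $(P_q)$ on the balls of $\Sigma$ of radius at least $1$. On smaller balls it follows from bounded geometry.

Fix $2<p<\infty$ and let $i$ be large. By Proposition \ref{prop:up}, $T_iS':\dot H^1_p(\Sigma)\to E_i$ is bounded, with the bound found for $T_i$ multiplied by a constant independent of $i$. Let $\|\varphi\|_{E_i}\le1$, and let $f=\mu(c)^{-1/p}\tilde f$ be the lift given by Proposition \ref{prop:lift}. The constants in the proof of that proposition are uniform in $\gamma\in(2,5/2]$. Hence $\|\nabla Sf\|_p\le C_p$ and
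\[
\|T_iS'Sf-\varphi\|_{E_i}\le\tfrac14+\tfrac1i\|S'Sf-f\|_p\le\tfrac14+\tfrac{C_p}i\le\tfrac12 .
\]
So $E_i$ is a $C_pC^{(i)}$-quotient of $\dot H^1_p(\Sigma)$ for all large $i$, and $G(\dot H^1_p(\Sigma))=\infty$. We conclude by Lemma \ref{lem:GL} as before.
\end{proof}

\begin{corollary}
Let $2<p<\infty$. The closure of $\nabla C_0^\infty(\Sigma)$ is not complemented in $L^p(T\Sigma)$. The divergence maps $L^{p'}(T\Sigma)$ onto the dual of $\dot H^1_p(\Sigma)$, but has no bounded linear right inverse.
\end{corollary}

\begin{proof}
The closure is isometric to $\dot H^1_p(\Sigma)$, and $L^p(T\Sigma)$ is isomorphic to a lattice. Surjectivity is the Hahn--Banach theorem. The transpose of a right inverse would give a left inverse of the gradient, hence a projection.
\end{proof}

\section{Some remarks}

\begin{remark}(a compact example)
Replace $\RR^3$ by $\RR^3/\ZZ^3$ and keep only the digits $k\ge1$. The data used for Theorem \ref{th:main} are $\ZZ^3$-periodic at these indices, so they define a compact space. The proofs are unchanged, except that $(P_q)$ on balls of radius greater than $1/8$ comes from the fact that the whole space consists of $64$ $1$-cells joined by faces. Thus Theorem \ref{th:main} holds with $X$ compact.
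\end{remark}

\begin{remark}(universal quotients)
Fix $2<\gamma\le5/2$. There are countably many $\gamma$-matching spaces, so a single $X$ can contain all their patterns. It satisfies $(P_q)$ for $q>\gamma$. For each $\gamma<p<\infty$, every finite dimensional subspace of $L^\gamma$ is then a $C$-quotient of $H^1_p(X)$, with $C$ depending only on $\gamma$ and $p$. In \cite{AB} the critical exponent of the vertex shows up when one interpolates across it. Here it shows up inside a single space $H^1_p$, however large $p$ is.
\end{remark}

\begin{remark}(no better ambient space)
The double cone is a regular subset of $\RR^n$, meaning that it occupies a fixed proportion of each ball centered on it. The Haj\l asz spaces of a regular subset of a doubling space are retracts of those of the ambient space \cite{Sh}. By Corollary \ref{cor:two}, the space of Theorem \ref{th:main} is therefore not a regular subset of any complete space satisfying $(D)$ and $(P_2)$. More generally, no retraction onto Lebesgue spaces can prove Badr's theorem in its full generality.
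\end{remark}

\end{document}
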